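\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\nt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Limiting Spacing Measure for Block Toeplitz Matrices]{The Limiting Spacing Measure for Ensembles of Symmetric Block Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B20, 15B52 (primary), 15B05, 60G55 (secondary)}
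\keywords{block Toeplitz matrices, eigenvalue spacings, bulk universality, local semi-circle law, loop equations}

\begin{abstract}
Kolo\u{g}lu, Kopp and Miller observed numerically that the eigenvalue spacings of $N\times N$ random symmetric $m$-block Toeplitz matrices approach those of the Gaussian Orthogonal Ensemble as the block size $m$ grows, and left this as an open problem. We prove it for Gaussian entries whenever $m\ge(\log N)^C$, with no restriction on the number of blocks. The empirical spacing measure in the bulk converges in probability to the Gaudin--Mehta law. If there are also at least $(\log N)^C$ blocks, the local eigenvalue process converges to $\Sine_1$ at every fixed bulk energy. The Hermitian analogues hold as well. Thus a Toeplitz-structured matrix built from only $N(\log N)^{O(1)}$ random variables already has Wigner--Dyson statistics.

The proof writes the matrix as a sum of $m\times m$ Gaussian blocks carried by overlapping plane waves. We establish a local semi-circle law and a two-resolvent law down to the scale $(\log N)^{O(1)}/N$, deduce that the eigenvectors are equidistributed in frequency, and identify the limit through its loop equations.
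\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and Ensembles}

Once the limiting density of eigenvalues of a matrix ensemble is known, the next question is how the gaps between neighboring eigenvalues are distributed. For Wigner matrices the gaps in the bulk follow the Gaudin--Mehta law, which depends only on the symmetry class \cite{EY,Me}. One would like to know how much structure a matrix can carry before this fails.

Random symmetric Toeplitz matrices, with only $N$ independent entries, carry too much. Their limiting spectral measure is not the semi-circle \cite{BDJ,HM}, and numerically their spacings are far from those of the Gaussian Orthogonal Ensemble (GOE) \cite{HM,BG}. Kolo\u{g}lu, Kopp and Miller \cite{KKM} connected the two extremes by replacing the scalar entries with $m\times m$ blocks.

\begin{defi}[Gaussian $m$-block Toeplitz ensembles]\label{def:ens}
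Let $N=nm$ and $A=(B_{j-i})_{i,j=1}^n$, where the $B_k$ are $m\times m$ matrices with $B_{-k}=B_k^*$. The entries of $B_1,\dots,B_{n-1}$ and those of $B_0$ on or above its diagonal are independent centered Gaussians. The diagonal entries of $B_0$ are real with variance $2/\beta$. The others are standard real Gaussians if $\beta=1$ and standard complex Gaussians if $\beta=2$. We put $H=A/\sqrt N$ and denote its eigenvalues by $\lambda_1\le\dots\le\lambda_N$.
\end{defi}

For $n=1$ these are the GOE and the GUE. In \cite{KKM} we have $\beta=1$ and the diagonal of $B_0$ has variance $1$; our result on spacing measures covers that convention too.

As $m\to\infty$ the eigenvalue density tends to $\rho(E)=\frac1{2\pi}\sqrt{4-E^2}$, for both block Toeplitz and block circulant matrices \cite{KKM}; see also \cite{BBGH,LLW}. The spacings separate the two families. A block circulant matrix splits into a direct sum of small matrices, and in the Gaussian simulations of \cite[\S5.2]{KKM} its nonzero spacings look exponential unless $n$ is small. The block Toeplitz spacings instead move to the GOE curve as $m$ increases. Proving this was left open there.

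We know of no earlier theorem on these spacings when the number of blocks grows. Universality for correlated matrices \cite{AEK} requires decaying correlations and randomness in every direction, whereas $A$ repeats its entries up to $n$ times and lies in a space of dimension about $Nm$. The local results on Kronecker models and linearizations \cite{AEKN,KN,GHW} keep the size of the coefficient matrices, our $n$, fixed.

The closest work concerns band matrices. In Fourier space a Toeplitz matrix has entries decaying like the inverse of the distance to the diagonal \cite{BG}, as in the critical power-law band matrices of \cite{MFDQS}. For power-law band matrices with independent complex Gaussian entries, Fan, Yang and Yin \cite{FYY} proved bulk universality, in the critical case for band width at least $N^\epsilon$. Lai and Yang \cite{LY} reached polylogarithmic width for eigenvector delocalization of complex two-dimensional band matrices. Neither result applies to $H$, whose entries remain strongly dependent in Fourier space.

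\subsection{Results}

Let $\Sine_\beta$ be the bulk limit process of the GOE ($\beta=1$) or GUE ($\beta=2$), scaled to have intensity $1$. The Gaudin--Mehta law $\nu_\beta$ is the law of the gap following a typical point of this process.

\begin{defi}[Spacing measure and local process]
For an interval $I\subset(-2,2)$, let $\nu_{I,N}$ be the empirical distribution of the normalized spacings $N\rho(\lambda_i)(\lambda_{i+1}-\lambda_i)$ over those $i<N$ with $\lambda_i\in I$. For $|E|<2$, let $\omega^E$ be the point process $\{N\rho(E)(\lambda_i-E)\}_{i\le N}$.
\end{defi}

\begin{thm}[Limiting spacing measure of block Toeplitz ensembles]\label{thm:main}
There is an absolute constant $C$ with the following property. Fix $\beta\in\{1,2\}$ and $\kappa>0$. Let $N=nm\to\infty$ with $m\ge(\log N)^C$, and let $I=I_N\subset[-2+\kappa,2-\kappa]$ be intervals with $N|I|\ge(\log N)^C$.
\begin{enumerate}
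\item The measures $\nu_{I,N}$ converge weakly, in probability, to $\nu_\beta$. For $\beta=1$ this also holds when the diagonal of $B_0$ has variance $1$.
\item If $E$ is uniform on $I$ and independent of $H$, then $\omega^E$ converges in distribution to $\Sine_\beta$ in the vague topology.
\item If in addition $n\ge(\log N)^C$, then $\omega^E$ converges in distribution to $\Sine_\beta$ for every fixed $E\in(-2,2)$.
\end{enumerate}
\end{thm}

This does not settle the whole problem of \cite{KKM}. Block sizes growing more slowly than a power of $\log N$, and non-Gaussian entries, remain open; see \S\ref{sec:future}.

The main step is an estimate for the resolvent $G=(H-z)^{-1}$, $z=E+i\eta$, in frequency space. For $x\in\Z_{2n}$ let $d(x)$ be the distance from $x$ to $0$, and set
\[
v_x=n^{-1/2}(e^{i\pi jx/n})_{j=1}^n,\qquad V_x=v_x\otimes I_m,\qquad S(x,y)=\tfrac12|v_x^*v_y|^2 .
\]
For an $N\times N$ matrix $X$ write $X_{xy}=V_x^*XV_y$, and for an $m\times m$ matrix $Y$ write $\nt{Y}=\frac1m\Tr Y$. With $X^+=X$ and $X^-=X^*$, we study
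\[
s_x=\nt{G_{xx}},\qquad Q^\sigma(x,y)=\nt{G_{xy}G^\sigma_{yx}}\quad(\sigma=\pm).
\]
Let $\mu=\int(u-z)^{-1}\rho(u)\,du$, $\xi_+=\mu^2$, $\xi_-=|\mu|^2$ and $K^\sigma=2\xi_\sigma S(1-\xi_\sigma S)^{-1}$. Errors are measured by
\begin{equation}\label{eq:scales}
\ell=\frac2\eta,\qquad h=\max\Big(1,\frac\ell n\Big),\qquad M=\frac mh,\qquad W(x)=h\Big(1+\frac{d(x)}{\min(\ell,n)}\Big)^{-2}.
\end{equation}
Note that $M=\min(m,N\eta/2)$.

\begin{thm}[Local law]\label{thm:local}
There is an absolute constant $C_0$ with the following property. Fix $\kappa,q>0$, and let $N$ be large and $m\ge(\log N)^{C_0}$. With probability at least $1-N^{-q}$, simultaneously for $|E|\le2-\kappa$, $(\log N)^{C_0}/N\le\eta\le1$ and all $x,y,\sigma$,
\[
|s_x-\mu|\le2M^{-3/5},\qquad |Q^\sigma(x,y)-K^\sigma(x,y)|\le2M^{-1/20}W(x-y).
\]
\end{thm}

We prove Theorem \ref{thm:local} by running a matrix Brownian motion and moving the spectral parameter along a characteristic, as in \cite{SW,YY}. Several ideas come from the band matrix literature. Using Ward's identity to remove the unstable mode is due to Yau and Yin \cite{YY}. Polynomially decaying weights are tracked in \cite{FYY}. Closing the equations at two resolvents by combining operator and Hilbert--Schmidt norms is the strategy of \cite{LY}. We pass from eigenvector equidistribution to spacings by the characterization of $\Sine_\beta$ due to Bourgade and Huang \cite{BH}, a route also taken in \cite{GHW}.

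Three further points are needed here. First, the plane waves $v_x$ overlap, but with $2n$ of them the evolution still closes on $s_x$ and $Q^\sigma$. Second, $S$ is an oscillating Fej\'er kernel; we control its Green function by writing it as a positive mixture of Fej\'er kernels. Third, real symmetry couples $x$ to $-x$ and produces terms that Hilbert--Schmidt bounds do not show to be small. We handle them by following the resolvent on one random vector.

In \S\ref{sec:prelim} we derive the evolution equations, and in \S\ref{sec:local} we prove Theorem \ref{thm:local}. We prove Theorem \ref{thm:main} in \S\ref{sec:conv} and list open questions in \S\ref{sec:future}. Appendix \ref{app:kernel} contains the deterministic kernel estimates, and Appendix \ref{app:diag} treats the variance of the diagonal.

\section{Resolvent Preliminaries}\label{sec:prelim}

Throughout, $L=\log N$ and $\gamma=2/\beta-1\in\{0,1\}$. The operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_2$. The constant in $X\lesssim Y$ may depend on $\kappa$ and other fixed parameters. We write $X\prec Y$ if $|X|\lesssim L^cY$ for an \emph{absolute} constant $c$.

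\subsection{The Frequency Expansion}

The projections $P_x=V_xV_x^*$ satisfy $\sum_xP_x=2I$ and $P_x^T=P_{-x}$. As in \cite{SV}, we embed $A$ in a circulant matrix. Let $B_n$ be an independent copy of $B_0$, read the indices of the $B_k$ modulo $2n$, and put $C_x=N^{-1/2}\sum_{k\in\Z_{2n}}B_ke^{i\pi kx/n}$. Orthogonality of characters gives
\[
H=\frac12\sum_xV_xC_xV_x^*,\qquad
\E\,C_x^{ab}C_y^{cd}=\frac2m\big(\delta_{x,y}\delta_{ad}\delta_{bc}+\gamma\,\delta_{x,-y}\delta_{ac}\delta_{bd}\big).
\]
Hence, for deterministic $X$ and $Y$,
\begin{align}
\cS[X]:=\E[HXH]&=\frac12\sum_w\nt{X_{ww}}P_w+\frac{\gamma}{2m}\sum_wP_wX^TP_{-w},\label{eq:S}\\
\E[\Tr(HX)\Tr(HY)]&=\frac1{2m}\sum_w\Tr\big(X_{ww}(Y+\gamma Y^T)_{ww}\big).\label{eq:cov}
\end{align}
Since $GG^*=G^*G=\eta^{-1}\im G$, we also have Ward's identity
\begin{equation}\label{eq:ward}
\sum_wG_{xw}(G_{xw})^*=\sum_w(G_{wx})^*G_{wx}=\ell\,\im G_{xx}.
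\end{equation}

\subsection{The Flow}

Fix $z$ with $|E|\le2-\kappa$ and $1/N\le\eta\le1$. From $\mu+1/\mu=-z$ we have $\im\mu\asymp|\mu|\asymp1$, and $|1-u\mu^2|\gtrsim1$ for $u\in[0,1]$. Let $H_t$ be the matrix Brownian motion with $H_0=0$ and $H_1$ distributed as $H$. Set
\[
z_t=z+(1-t)\mu,\qquad \eta_t=\im z_t,\qquad G_t=(H_t-z_t)^{-1},
\]
so that $G_0=\mu I$ and $G_1=G$. Define $s_x$, $Q^\sigma$ and the quantities \eqref{eq:scales} at time $t$ using $G_t$ and $\eta_t$; we often omit the subscript $t$. Then $\ell_t\ge1$ and $h_t$ increase with $t$, while $M_t$ decreases. Moreover
\begin{equation}\label{eq:time}
1-t|\mu|^2=\frac{|\mu|^2\eta_t}{\im\mu},\qquad t-r\lesssim\frac1{\ell_r}\ \ (r\le t),\qquad\int_0^1\ell_r\,dr\lesssim L.
\end{equation}
By \eqref{eq:cov}, the martingale $\int\Tr(X\,dH)$ accumulates quadratic variation at a rate of at most
\begin{equation}\label{eq:qv}
\frac1m\sum_w\|X_{ww}\|_2^2 .
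\end{equation}

\begin{lem}\label{lem:ito}
Let $D=\frac12\sum_w\big((s_w-\mu)P_w+\frac\gamma mP_wGP_{-w}\big)$. Then
\begin{align}
dG&=-G\,dH\,G+GDG\,dt,\label{eq:dG}\\
ds_x&=\frac12\sum_w\Big(Q^+(x,w)(s_w-\mu)+\frac\gamma m\nt{G_{xw}G_{w,-w}G_{-w,x}}\Big)dt-\frac1m\Tr(GP_xG\,dH),\label{eq:ds}\\
dQ^\sigma(x,y)&=\Big(\frac12\sum_wQ^\sigma(x,w)Q^\sigma(w,y)+T_1+T_2\Big)dt-\Tr(X\,dH),\label{eq:dQ}
\end{align}
where
\begin{align*}
T_1&=\nt{(GDG)_{xy}G^\sigma_{yx}+G_{xy}(GDG)^\sigma_{yx}},\\
T_2&=\frac\gamma{2m}\sum_w\nt{G_{xw}G^\sigma_{w,-y}G_{-y,-w}G^\sigma_{-w,x}},\\
X&=\frac1m\big(GP_yG^\sigma P_xG+G^\sigma P_xGP_yG^\sigma\big).
\end{align*}
\end{lem}

\begin{proof}
It\^o's formula gives \eqref{eq:dG} with $D=\cS[G]-\mu$. This has the stated form by \eqref{eq:S}, since $G^T=G$ when $\gamma=1$. Taking a trace gives \eqref{eq:ds}. Next, $Q^\sigma(x,y)=\frac1m\Tr(P_xGP_yG^\sigma)$, and the cross variation of the two resolvents is $\frac1m\Tr(G^\sigma P_xG\,\cS[GP_yG^\sigma])\,dt$. The first part of \eqref{eq:S} gives the quadratic term in \eqref{eq:dQ}. The second gives $T_2$, because $(GP_yG^\sigma)^T=G^\sigma P_{-y}G$ when $\gamma=1$.
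\end{proof}

\subsection{The Deterministic Kernels}

Define the $2n\times2n$ circulant matrices
\[
K_t^\sigma=2\xi_\sigma S(1-t\xi_\sigma S)^{-1},\qquad
U^\sigma_{r,t}=(1-r\xi_\sigma S)(1-t\xi_\sigma S)^{-1}=I+\tfrac12(t-r)K^\sigma_t .
\]
They satisfy $K_0=Q_0$, $\partial_tK_t=\frac12K_t^2$ and $\partial_tU_{r,t}=\frac12K_tU_{r,t}$.

For $1\le R\le n$ let $g_R(x)=R/(R+d(x))^2$. Then $\sum_xg_R(x)\asymp1$ and $g_R*g_{R'}\lesssim g_{\max(R,R')}$. As $W=\ell\,g_{\min(\ell,n)}$, we get for $r\le t$
\begin{equation}\label{eq:W}
\max W=h,\qquad\sum_x\sqrt{W(x)}\lesssim\frac{L\ell}{\sqrt h},\qquad g_1\lesssim W_r\lesssim W_t,\qquad W_r*W_t\lesssim\ell_rW_t .
\end{equation}
Also $\sum_xW(x)\lesssim\ell$, and $W(x')\lesssim W(x)$ whenever $d(x')\ge d(x)/3$. The next lemma is proved in Appendix \ref{app:kernel}.

\begin{lem}\label{lem:kernel}
Let $0\le r\le t\le1$.
\begin{enumerate}
\item We have $|K_t^+(x,y)|\lesssim g_1(x-y)$ and $0\le K_t^-(x,y)\lesssim LW_t(x-y)$. The rows of $K_t^-$ sum to $\ell_t\im\mu$, and $K_t^-(x,x)=\ell_t\im\mu/(2n)+O(L)$.
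\item Let $Z(x,y)$ take values in a normed space, with $\|Z(x,y)\|\le W_r(x-y)$. If $\sigma=-$, assume also that $\sum_yZ(x,y)=0$ for every $x$. Then
\[
\|(U^\sigma_{r,t}ZU^\sigma_{r,t})(x,y)\|\prec W_t(x-y).
\]
\end{enumerate}
\end{lem}

\section{Determining the Local Law}\label{sec:local}

We prove Theorem \ref{thm:local}, first for a fixed $z$. At all times $M\ge L^{C_0}/2$. We take $C_0$ so large that the positive powers of $M$ gained below exceed the powers of $L$ lost through $\prec$.

\subsection{The Stopping Time}

Let $\tau$ be the first time in $[0,1]$ at which one of the inequalities
\begin{align}
|s_x-\mu|&<M^{-3/5},\label{eq:A}\\
|Q^\sigma(x,y)-K^\sigma(x,y)|&<M^{-1/20}W(x-y),\label{eq:B}\\
\|G_{xy}\|^2&<M^{-1/4}mh\label{eq:C}
\end{align}
fails for some $x,y,\sigma$, and let $\tau=\infty$ if none does. All three hold at time $0$. Up to time $\tau$, Lemma \ref{lem:kernel} and \eqref{eq:ward} give
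\begin{gather}
\|G_{xy}\|_2^2\prec mW(x-y),\qquad\sum_w\big(\|G_{xw}\|_2^2+\|G_{wx}\|_2^2\big)\lesssim m\ell,\label{eq:HS}\\
\|GV_x\|^2=\|G^*V_x\|^2\lesssim\ell\sqrt{mh},\qquad\|D\|\lesssim M^{-3/5}.\label{eq:op}
\end{gather}
For the last bound, note that $\psi\mapsto(V_w^*\psi/\sqrt2)_w$ is an isometry, so that
\[
\|D\|\le\max_w|s_w-\mu|+m^{-1}\max_w\|G_{w,-w}\|.
\]

We use Duhamel's formula at random times in the following way. For $t$ in the grid $N^{-40}\Z\cap[0,1]$, we use the deterministic propagators $U_{r,t}$ and stop the integrals at the relevant stopping time. If that time lies in $(t-N^{-40},t]$, the propagator from it to $t$ is $I+O(N^{-30})$, and the scales \eqref{eq:scales} change by factors $1+o(1)$. A union bound over the grid therefore gives estimates at the stopping time itself. A continuous complex martingale starting at $0$ with quadratic variation at most $v$ exceeds $u$ in modulus with probability at most $4e^{-u^2/4v}$. With $u=L\sqrt v$ this is smaller than any power of $N$.

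\begin{lem}\label{lem:errors}
Up to time $\tau$ the following hold.
\begin{enumerate}
\item The drift of $s_x$ is $\frac12\sum_wK^+(x,w)(s_w-\mu)+O(M^{-5/8}\ell)$. For its martingale part, \eqref{eq:qv} is $O(M^{-5/4}\ell)$.
\item In \eqref{eq:dQ}, $|T_1|+|T_2|\prec M^{-1/10}\ell\,W(x-y)$, and \eqref{eq:qv} is $\prec M^{-1/8}\ell\,W(x-y)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $Q^+$ by $K^+$ in \eqref{eq:ds} costs $O(M^{-1/20-3/5}\ell)$. By \eqref{eq:C} and \eqref{eq:HS}, the term with $\gamma$ is $\lesssim m^{-2}\cdot M^{-1/8}\sqrt{mh}\cdot m\ell=M^{-5/8}\ell$. Likewise
\[
m^{-3}\sum_w\|G_{wx}G_{xw}\|_2^2\lesssim m^{-3}\cdot M^{-1/4}mh\cdot m\ell=M^{-5/4}\ell.
\]

(2) Call a block $G^\pm_{uv}$ \emph{long} if $d(u-v)\ge d(x-y)/3$. We have three bounds at our disposal:
\begin{itemize}
\item[(a)] a long block has Hilbert--Schmidt norm $\prec\sqrt{mW(x-y)}$;
\item[(b)] every block has operator norm at most $M^{-1/8}\sqrt{mh}$;
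\item[(c)] for each block below that depends on $w$, the sum over $w$ of its Hilbert--Schmidt norms is $\prec\ell\sqrt M$.
\end{itemize}
Bound (c) follows from \eqref{eq:W}. It includes $G_{w,-w}$, since $w\mapsto2w$ is two-to-one. Which blocks are long depends on $w$, so we split each sum over $w$ into boundedly many cases.

In $G_{xw}G_{wy}$ one factor is long; use (a) for it and (c) for the other. In $G_{xw}G_{w,-w}G_{-w,y}$ one factor is long; use (b) and (c) for the other two. Thus
\[
\|(GDG)_{xy}\|_2\prec\Big(M^{-3/5}+\frac{M^{-1/8}\sqrt{mh}}m\Big)\ell\sqrt M\sqrt{mW(x-y)}\lesssim M^{-1/10}\ell\sqrt{mW(x-y)},
\]
which bounds $T_1$. In $T_2$, one of the first and third factors is long, and so is one of the second and fourth. Using (b) and (c) for the remaining two,
\[
T_2\prec m^{-2}\cdot mW(x-y)\cdot M^{-1/8}\sqrt{mh}\cdot\ell\sqrt M=M^{-1/8}\ell\,W(x-y).
\]
Finally, $mX_{ww}=G_{wy}G^\sigma_{yx}G_{xw}+G^\sigma_{wx}G_{xy}G^\sigma_{yw}$. In each product the middle factor and one outer factor are long. For the other outer factor $Y$ use $\|Y\|^2\le\|Y\|\,\|Y\|_2$, followed by (b) and (c). This bounds \eqref{eq:qv} by
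\[
m^{-3}\big(mW(x-y)\big)^2\cdot M^{-1/8}\sqrt{mh}\cdot\ell\sqrt M=M^{-1/8}\ell\,W(x-y)^2
\]
up to a power of $L$.
\end{proof}

\subsection{The Traces}

\begin{lem}\label{lem:traces}
The probability that $\tau\le1$ and \eqref{eq:A} or \eqref{eq:B} fails at time $\tau$ is smaller than any power of $N$.
\end{lem}

\begin{proof}
The absolute row sums of $U^+_{r,t}$ are bounded. By Duhamel's formula, Lemma \ref{lem:errors}(1) and \eqref{eq:time}, we get $s_x-\mu\prec M^{-5/8}$ at time $\tau$ outside a negligible event. This is stronger than \eqref{eq:A}.

Now fix $\sigma$ and omit it. Let $\varrho=I$ if $\sigma=+$, and $\varrho=\mathrm{diag}(\im s_x/\im\mu)$ if $\sigma=-$. Put $\cE=Q-\varrho K$, so $\cE_0=0$. Substituting $Q=K+\cE+(\varrho-I)K$ in \eqref{eq:dQ} gives
\begin{equation}\label{eq:dE}
\begin{split}
d\cE=\ &\tfrac12(K\cE+\cE K)\,dt+\tfrac12\big((Q-K)^2+K(\varrho-I)K\big)\,dt\\
&+(T_1+T_2)\,dt-\Tr(X\,dH)-(d\varrho)K .
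\end{split}
\end{equation}
Write everything after the first term as $Y(x,y)\,dt+\Tr(\widetilde X(x,y)\,dH)$, where $\widetilde X(x,y)$ is the gradient of $\cE(x,y)$ in $H$. By Lemma \ref{lem:errors}, the drift of $\varrho$ is $O(M^{-3/5}\ell)$. Together with \eqref{eq:W}, that lemma gives
\[
Y(x,y)\prec M^{-1/10}\ell\,W(x-y),\qquad
\Big(\frac1m\sum_w\|\widetilde X(x,y)_{ww}\|_2^2\Big)^{1/2}\prec M^{-1/16}\sqrt\ell\,W(x-y).
\]

If $\sigma=-$, then \eqref{eq:ward} shows that the rows of $\cE$ sum to zero, identically in $t$ and $H$. The same holds for $K\cE$ and $\cE K$, since $K$ has constant row sums. Hence $Y$ and $\widetilde X$ have zero row sums as well.

The solution of \eqref{eq:dE} is $\cE_t=\int_0^tU_{r,t}\big(Y\,dr+\Tr(\widetilde X\,dH)\big)U_{r,t}$. Apply Lemma \ref{lem:kernel}(2) to the scalar kernel $Y$ and to the vector-valued kernel $m^{-1/2}(\widetilde X(x,y)_{ww})_w$. By \eqref{eq:time}, the drift integral is $\prec M_t^{-1/10}W_t(x-y)$ and the stochastic integral has quadratic variation $\prec M_t^{-1/8}W_t(x-y)^2$. So at time $\tau$, outside a negligible event,
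\[
(Q-K)(x,y)=\big(\cE+(\varrho-I)K\big)(x,y)\prec M^{-1/16}W(x-y).
\]
This is stronger than \eqref{eq:B}.
\end{proof}

\subsection{The Operator Norms}

\begin{lem}\label{lem:opnorm}
The probability that $\tau\le1$ and \eqref{eq:C} fails at time $\tau$ is smaller than any power of $N$.
\end{lem}

\begin{proof}
Fix $y$ and a unit vector $p\in\C^m$. Put
\[
\psi=GV_yp,\qquad f(x)=\|G_{xy}p\|^2=\psi^*P_x\psi .
\]
Then $\|f\|_1=2\|\psi\|^2$ and $f_0=K_0^-(\cdot,y)$. Let $\tau_p$ be the first time that $\|f\|_\infty\ge L^2h$ or $\|f\|_1\ge L^2\ell$. We claim that for each grid time $t$,
\begin{equation}\label{eq:claim}
\mathbb P\big(\tau_p\le\min(\tau,t)\big)\le\exp(-M_t^{2/5}).
\end{equation}

For $u\in\R^{2n}$ write $\mathbf u=\sum_xu_xP_x$, so that $u\cdot f=\psi^*\mathbf u\psi$. By \eqref{eq:dG} and \eqref{eq:S},
\[
d(u\cdot f)=\tfrac12\,u\cdot K^-f\,dt+Y(u)\,dt-2\re\big(\psi^*\mathbf uG\,dH\,\psi\big),
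\]
where
\[
Y(u)=\tfrac12\,u\cdot(Q^--K^-)f+2\re\big(\psi^*\mathbf uGD\psi\big)+\frac\gamma{2m}\sum_w\psi^*P_w(G^*\mathbf uG)^TP_{-w}\psi .
\]
The last term is at most $m^{-1}\|f\|_1\max_w\|(G^*\mathbf uG)_{w,-w}\|$. By \eqref{eq:qv}, the rate $v(u)$ of quadratic variation is $\lesssim m^{-1}\|f\|_\infty\|G^*\mathbf u\psi\|^2$. We estimate these up to time $\min(\tau,\tau_p)$ for two kinds of $u$, using \eqref{eq:B}, \eqref{eq:C} and \eqref{eq:op}.

If $u=\delta_x$, then $\|G^*\mathbf u\psi\|^2\prec\ell\sqrt{mh}\,h$ and $\|(G^*\mathbf uG)_{w,-w}\|\le M^{-1/4}mh$. Hence
\[
Y(u)\prec\big(M^{-1/20}+M^{1/4-3/5}+M^{-1/4}\big)\ell h,\qquad v(u)\prec M^{-1/2}\ell h^2 .
\]
If $\|u\|_\infty\le1$, then $\|G^*\mathbf u\psi\|^2\prec\ell^3$ and $\|(G^*\mathbf uG)_{w,-w}\|\lesssim\ell\sqrt{mh}$. Hence
\[
Y(u)\prec\big(M^{-1/20}+M^{-3/5}+M^{-1/2}\big)\ell^2,\qquad v(u)\prec M^{-1}\ell^3 .
\]

Row $x$ of $U^-_{r,t}$ is $\delta_x$ plus a vector with entries $\prec h_t/\ell_r$. Duhamel's formula therefore writes $f_t(x)-K_t^-(x,y)$ as a drift $\prec M_t^{-1/20}h_t$ plus a martingale with quadratic variation $\prec M_t^{-1/2}h_t^2$. The columns of $U^-_{r,t}$ sum to $\ell_t/\ell_r$, so the same statement holds for $\|f_t\|_1-\ell_t\im\mu$ with $\ell_t$ in place of $h_t$. As $K_t^-\lesssim Lh_t$, the threshold defining $\tau_p$ can be reached only if one of these martingales exceeds $h_t$, respectively $\ell_t$. This has probability at most $4\exp(-M_t^{1/2}L^{-c})$ for an absolute constant $c$. A union bound over $x$ and the earlier grid times proves \eqref{eq:claim}.

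Now take $p$ uniform on the unit sphere of $\C^m$, independent of the flow. Let $\mathcal B$ be the event that $\tau\in(t-N^{-40},t]$ and that \eqref{eq:C} fails at time $\tau$ for our $y$ and some $x$. On $\mathcal B$, at time $\tau$ we have $f(x)\ge M^{-1/4}mh\,|p^*p_0|^2$, where $p_0$ is a top right singular vector of $G_{xy}$. Conditionally on the flow, $f(x)\ge L^2h$ therefore has probability at least
\[
\big(1-L^2M^{1/4}/m\big)^{m-1}\ge\exp(-2L^2M^{1/4}).
\]
By Fubini's theorem and \eqref{eq:claim}, $\mathbb P(\mathcal B)\le\exp(3L^2M_t^{1/4}-M_t^{2/5})$. Summing over $t$ and $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemmas \ref{lem:traces} and \ref{lem:opnorm}, the inequalities \eqref{eq:A} and \eqref{eq:B} hold at $t=1$ outside an event smaller than any power of $N$. All quantities in them are Lipschitz in $z$ with constants $N^{O(1)}$, and $W\gtrsim N^{-2}$. A union bound over a polynomially fine net of values of $z$ gives the theorem.
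\end{proof}

\section{Convergence of the Spacing Measures}\label{sec:conv}

Set $a=L^{C_0}$ and $b=a^{50}$. We prove Theorem \ref{thm:main} with $C=150C_0$. In this section we only assume $m\ge b^2$ and $N|I|\ge b$. Let $E$ be independent of $H$, with any density on $I$ that is $\lesssim1/|I|$. Expectations are over both $H$ and $E$.

Let $\Omega$ be the event of Theorem \ref{thm:local}, with $\kappa/4$ in place of $\kappa$ and $q$ large. The quantities below are bounded by fixed powers of $N$, so the complement of $\Omega$ contributes $o(1)$ to their expectations. We write $\avg_x$ for the average over $\Z_{2n}$, and $s=\frac1N\Tr G=\avg_xs_x$.

On $\Omega$ we have $s\lesssim1$ at heights $\eta\ge a/N$. Hence, for $|E_0|\le2-\kappa/2$,
\begin{equation}\label{eq:count}
\#\{i:|\lambda_i-E_0|\le R/N\}\lesssim R\qquad(R\ge a).
\end{equation}
The integral of $\frac N\pi\im s(u+ia/N)$ over $u\in I$ differs from the number of eigenvalues in $I$ by $O(aL)$, by \eqref{eq:count} at the endpoints of $I$. Therefore
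\begin{equation}\label{eq:count2}
\#\{i:\lambda_i\in I\}=(1+o(1))\,N\int_I\rho .
\end{equation}

\subsection{Equidistribution in Frequency}

Let $\mathbf e_i$ be orthonormal eigenvectors of $H$, and put
\[
\Gamma^x=nP_x-I,\qquad \alpha_{ij}=\avg_x|\mathbf e_i^*\Gamma^x\mathbf e_j|^2 .
\]
Since $\avg_x\Gamma^x=0$, we have $\alpha_{ij}\le\avg_xn^2|\mathbf e_i^*P_x\mathbf e_j|^2$, and in particular $\alpha_{ii}\le n$.

\begin{lem}\label{lem:que}
On $\Omega$, for $|E_0|\le2-\kappa/2$, the sum of $\alpha_{ij}$ over all $\lambda_i,\lambda_j$ within $2b/N$ of $E_0$ is $O(b^{19/20})$.
\end{lem}

\begin{proof}
Take $z=E_0+2ib/N$, so that $M=b$ and $h=\ell/n=m/b\ge b$. We have
\[
\sum_{i,j}\alpha_{ij}\im\frac1{\lambda_i-z}\im\frac1{\lambda_j-z}=n^2\avg_x\Tr(P_x\im G\,P_x\im G)-\Tr(\im G)^2 .
\]
The two terms on the right are
\[
\frac{n^2m}2\avg_x\big(Q^--\re Q^+\big)(x,x)\qquad\text{and}\qquad\frac m8\sum_{x,y}\big(Q^--\re Q^+\big)(x,y).
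\]
By Theorem \ref{thm:local} and Lemma \ref{lem:kernel}(1), each equals $\frac14N\ell\im\mu+O(N\ell\,b^{-1/20})$. On the left every term is nonnegative, and inside the window each imaginary part is at least $1/(2\eta)$. Since $\eta^2N\ell=4b$, the lemma follows.
\end{proof}

Write $\epsilon_i=N(\lambda_i-E)$ and $F(u)=1/(1+|u|)$.

\begin{lem}\label{lem:small}
Let $z=E+\zeta/N$, where $\zeta$ may depend on $E$ but stays in a fixed compact subset of $\C\setminus\R$. Then
\[
\E\avg_x|s_x(z)-s(z)|^2\to0,\qquad\E\sum_{i,j}\alpha_{ij}F(\epsilon_i)F(\epsilon_j)\to0 .
\]
\end{lem}

\begin{proof}
Work on $\Omega$, and let $\tilde\alpha_i$ be the sum of $\alpha_{ij}$ over $j$ with $|\lambda_j-\lambda_i|\le b/N$. By Lemma \ref{lem:que}, the measure $\sum_i\tilde\alpha_i\delta_{\lambda_i}$ gives mass $\lesssim N|I|\,b^{-1/20}$ to each translate of $I$ by at most $\kappa/2$. Since $b^{-1/20}=a^{-5/2}$, for every function $k\ge0$ we obtain
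\begin{equation}\label{eq:avg}
\E\Big[\sum_{|\epsilon_i|\le\kappa N/2}\tilde\alpha_i\,k(\epsilon_i)\ \Big|\ H\Big]\lesssim a^{-5/2}\int k .
\end{equation}

For the first claim we may assume $\im\zeta>0$. We have
\[
s_x(z)-s(z)=\sum_i\frac{\mathbf e_i^*\Gamma^x\mathbf e_i}{\epsilon_i-\zeta},
\]
and with $ia$ in place of $\zeta$ this is $O(a^{-3/5})$ by Theorem \ref{thm:local}. The difference of the two kernels is $\lesssim k(\epsilon_i)$, where $k(u)=F(u)$ for $|u|\le a$ and $k(u)=a/u^2$ otherwise. Here $\int k\lesssim L$, and $\sum_ik(\epsilon_i)\lesssim a$ by \eqref{eq:count}. By Cauchy--Schwarz,
\[
\avg_x|s_x(z)-s(z)|^2\lesssim a^{-6/5}+a\sum_i\alpha_{ii}k(\epsilon_i).
\]
The terms with $|\epsilon_i|>\kappa N/2$ contribute $O(a\cdot Nn\cdot a/N^2)=O(a^2/m)$. The others have expectation $O(La^{-3/2})$ by \eqref{eq:avg}.

For the second claim, the pairs with $|\epsilon_i|,|\epsilon_j|\le b/2$ contribute at most $\sum_{|\epsilon_i|\le b/2}\tilde\alpha_iF(\epsilon_i)^2$, whose expectation is $O(a^{-5/2})$. Let $\mathbf F$ and $\mathbf F'$ be the matrices with eigenvectors $\mathbf e_i$ and eigenvalues $F(\epsilon_i)$ and $F(\epsilon_i)1_{|\epsilon_i|>b/2}$. The remaining pairs contribute at most
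\[
2n^2\avg_x\Tr(\mathbf F_{xx}\mathbf F'_{xx})\le2\max_x\big(n\|\mathbf F_{xx}\|_2\big)\big(n\|\mathbf F'_{xx}\|_2\big).
\]
For $a\le R\le N$, the spectral projection $\Pi$ on $|\epsilon_i|\le R$ satisfies $\Pi\le2\eta\im G(E+i\eta)$ with $\eta=R/N$. Since $Q^-(x,x)\lesssim Lh\lesssim L(1+m/R)$, this gives
\[
n\|\Pi_{xx}\|_2\lesssim\sqrt L\,\big(R/\sqrt m+\sqrt R\big).
\]
Sum over dyadic $R$, and bound the part with $|\epsilon_i|>N$ by the matrix $N^{-1}I$. We find $n\|\mathbf F_{xx}\|_2\lesssim a$ and $n\|\mathbf F'_{xx}\|_2\lesssim L^{3/2}b^{-1/2}$, and their product tends to zero.
\end{proof}

\subsection{The Loop Equations}

A Nevanlinna function $\sss$ is an analytic map of the upper half-plane to its closure; we extend it by $\sss(\bar\zeta)=\overline{\sss(\zeta)}$. Put
\[
J(\zeta,\zeta')=\partial_{\zeta'}\frac{\sss(\zeta)-\sss(\zeta')}{\zeta-\zeta'},
\]
extended analytically to $\zeta=\zeta'$. The integral representation of $\sss$ shows that for fixed nonreal $\zeta,\zeta'$,
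\begin{equation}\label{eq:nev}
|\sss'(\zeta)|+|J(\zeta,\zeta')|\lesssim|\sss(\zeta)|.
\end{equation}

\begin{thm}[{Bourgade and Huang \cite[Assumption 1.4 and Theorem 1.5]{BH}}]\label{thm:BH}
Let $\beta>0$ be rational. Let $\sss$ be a random Nevanlinna function whose representing measure is a locally finite sum of unit point masses, and whose values have finite moments of all orders. Suppose that for all $p\ge1$ and $\zeta_1,\dots,\zeta_p\in\C\setminus\R$,
\[
\E\Big[\Big(\sss(\zeta_1)^2+1+\Big(\frac2\beta-1\Big)\sss'(\zeta_1)\Big)\prod_{j=2}^p\sss(\zeta_j)+\frac2\beta\sum_{j=2}^pJ(\zeta_1,\zeta_j)\prod_{l\ne1,j}\sss(\zeta_l)\Big]=0 .
\]
Then the point masses form the $\Sine_\beta$ process scaled to intensity $1/\pi$.
\end{thm}

\begin{lem}\label{lem:sine}
The process $\omega^E$ converges in distribution to $\Sine_\beta$.
\end{lem}

\begin{proof}
Let $\theta=\pi\rho(E)$, so $\theta^2=1-E^2/4$, and set
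\[
\sss_N(\zeta)=\frac1\theta\Big(s\Big(E+\frac\zeta{N\theta}\Big)+\frac E2\Big).
\]
This is a Nevanlinna function with unit masses at the points of $\pi\omega^E$.

\emph{Tightness.} The function $\re\sqrt{-is}$ is positive, harmonic, and comparable to $|s|^{1/2}$. By Poisson's formula, its mean over a horizontal segment of length $a/N$ at height $1/N$ is bounded by a constant times its value a distance $a/N$ above the midpoint. That value is $O(1)$ on $\Omega$. With Harnack's inequality we get $\E|\sss_N(i)|^{1/2}\lesssim1$. Hence $\sss_N$ is tight for locally uniform convergence. Let $\sss$ be a subsequential limit. Locally uniform convergence of Nevanlinna functions implies vague convergence of their measures, so it suffices to check the hypotheses of Theorem \ref{thm:BH} for $\sss$.

\emph{Integration by parts.} Let $\mathcal Z\subset\C\setminus\R$ be finite and closed under conjugation, and let $\zeta\in\mathcal Z$. Let $\Phi$ be a smooth, compactly supported function of the values of $\sss_N$ at the points of $\mathcal Z$ in the upper half-plane. For $\zeta'\in\mathcal Z$ let $\Phi_{\zeta'}$ be its Wirtinger derivative in $\sss_N(\zeta')$. Write $z=E+\zeta/(N\theta)$ and $G=G(z)$, and write $\widetilde G$ for the resolvent at $E+\zeta'/(N\theta)$. Integrate $\frac1N\Tr(HG)=1+zs$ by parts against $\Phi$, using \eqref{eq:S} and \eqref{eq:cov}:
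\begin{align*}
0=\ &\E\Big[\Big(1+zs+\avg_xs_x^2+\frac\gamma{N^2}\avg_x\Tr(nP_x\,G\,nP_{-x}\,G)\Big)\Phi\Big]\\
&+\frac2\beta\sum_{\zeta'\in\mathcal Z}\E\Big[\frac{\Phi_{\zeta'}}{\theta N^3}\avg_x\Tr(nP_x\,G\,nP_x\,\widetilde G^2)\Big].
\end{align*}
This identity holds for each fixed $E$, so we may divide it by $\theta^2$ before averaging over $E$.

Substitute $nP_x=I+\Gamma^x$ and $s_x=s+(s_x-s)$. The terms linear in $\Gamma^x$ or in $s_x-s$ average to zero over $x$. The quadratic terms are bounded by constant multiples of the two quantities in Lemma \ref{lem:small}. For the terms that remain,
\[
1+Es+s^2=\theta^2(\sss_N(\zeta)^2+1),\qquad\frac{\Tr G^2}{N^2}=\theta^2\sss_N'(\zeta),\qquad\frac{\Tr G\widetilde G^2}{\theta N^3}=\theta^2J_N(\zeta,\zeta'),
\]
where $J_N$ is formed from $\sss_N$. By \eqref{eq:nev} these are bounded on the support of $\Phi$, and there $(z-E)s=O(1/N)$. Passing to the limit,
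\begin{equation}\label{eq:loop}
\E\Big[\big(\sss(\zeta)^2+1+\gamma\,\sss'(\zeta)\big)\Phi+\frac2\beta\sum_{\zeta'\in\mathcal Z}J(\zeta,\zeta')\Phi_{\zeta'}\Big]=0 .
\end{equation}

\emph{Moments.} Write $X=\sss(\zeta)$ and $\Psi=(1+|X|^2)^k(1+\delta|X|^2)^{-k-2}$, with $k\ge1$ and $0<\delta<1$. By \eqref{eq:nev} and dominated convergence, \eqref{eq:loop} extends to $\Phi=\bar X^2\Psi$. It yields
\[
\E|X|^4\Psi\lesssim\E(1+|X|)^3\Psi
\]
uniformly in $\delta$, and both sides are finite. Hence $\E|X|^4\Psi$ is bounded uniformly in $\delta$. Letting $\delta\to0$ shows that $X$ has all moments. Dominated convergence now extends \eqref{eq:loop} to $\Phi=\prod_{j=2}^p\sss(\zeta_j)$, which is the hypothesis of Theorem \ref{thm:BH}.
\end{proof}

\subsection{Spacings and Fixed Energies}

Part (2) of Theorem \ref{thm:main} is a case of Lemma \ref{lem:sine}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
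Give $E$ the density proportional to $\rho$ on $I$. Let $\varphi,\chi\ge0$ be continuous and compactly supported, with $\int\chi=1$. For an ordered configuration $\omega$ and a fixed $R>0$, put
\[
Y_R(\omega)=\frac1R\sum_i\chi(\omega_i/R)\,\varphi(\omega_{i+1}-\omega_i),\qquad Z_R(\omega)=\frac1R\sum_i\chi(\omega_i/R).
\]
Integrate over $E$, using \eqref{eq:count} near the endpoints of $I$ and then \eqref{eq:count2}. On $\Omega$ this gives
\[
\E[Y_R(\omega^E)\mid H]=\int\varphi\,d\nu_{I,N}+o(1),\qquad\E[Z_R(\omega^E)\mid H]=1+o(1).
\]
Both functionals are vaguely continuous at simple configurations, so they converge in law by Lemma \ref{lem:sine}. As $Z_R\ge0$ also converges in mean, it is uniformly integrable, and hence so is $Y_R\le\|\varphi\|_\infty Z_R$. By Jensen's inequality,
\[
\limsup_{N\to\infty}\E\Big[1_\Omega\Big|\int\varphi\,d\nu_{I,N}-\int\varphi\,d\nu_\beta\Big|\Big]\le\E\Big|Y_R(\Sine_\beta)-\int\varphi\,d\nu_\beta\Big| .
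\]
The processes $\Sine_1$ and $\Sine_2$ are mixing under translations, being Pfaffian and determinantal with kernels that vanish at infinity \cite{Me}. By the ergodic theorem the right side tends to $0$ as $R\to\infty$. Thus $\nu_{I,N}\to\nu_\beta$ vaguely in probability, and hence weakly, as $\nu_\beta$ has mass $1$. The case of diagonal variance $1$ follows from Lemma \ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Fix $E_0\in(-2,2)$, and let $E$ be uniform on $[E_0,E_0+b/N]$. Up to a dilation by $1+o(1)$, the local process of $H$ at $E$ is that of $H-(E-E_0)I$ at $E_0$. This shift moves the $m$ diagonal entries of $B_0$ by at most $b/\sqrt N$ each. It therefore changes the law of $H$ by $O(b\sqrt{m/N})=O(b/\sqrt n)$ in total variation. This tends to zero because $n\ge b^3$, and Lemma \ref{lem:sine} completes the proof.
\end{proof}

\section{Future Research}\label{sec:future}

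\subsection{Smaller Blocks}

We expect Theorem \ref{thm:main} to hold whenever $m\to\infty$. Improving our exponents will probably not reach this range. In the critical band model, eigenvectors are predicted to be multifractal once the logarithm of the size exceeds the band width \cite{MFDQS}. By analogy, Lemma \ref{lem:que} should fail when $m\ll\log n$, and a proof would have to average over arcs of frequencies instead of single ones. For fixed $m$ one expects a family of intermediate spacing laws, starting from those observed for $m=1$ in \cite{BG}.

\subsection{General Entries}

The ensembles of \cite{KKM} allow any entry distribution with finite moments. We used the Gaussian law for the flow, for integration by parts and for the shift in energy. Each variable occupies up to $2n$ positions of the matrix, so replacing one of them is a perturbation of large rank, and the usual comparison arguments do not apply directly.

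\appendix

\section{Estimates for the Kernels}\label{app:kernel}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
For $1\le j\le n$ let $R_j=n/j$, and consider the Fej\'er kernel
\[
F_j(x)=\frac1{2n}\sum_{|k|<j}\Big(1-\frac{|k|}j\Big)e^{i\pi kx/n}=\frac1{2nj}\,\frac{\sin^2(\pi jx/2n)}{\sin^2(\pi x/2n)} .
\]
Then $F_1=1/(2n)$ and $S(x,y)=F_n(x-y)$. For real $x$ we have $0\le F_j\lesssim g_{R_j}$ and $|F_j'|\lesssim g_{R_j}/R_j$. Therefore
\begin{equation}\label{eq:fejer}
|F_j(x+w)-F_j(x)|\lesssim\min\big(1,d(w)/R_j\big)\big(g_{R_j}(x)+g_{R_j}(x+w)\big).
\end{equation}
The Fourier multiplier of $K_t^\sigma$ at $|k|\le n$ is $\phi(|k|/n)$, where
\[
\phi(u)=\frac{2\xi(1-u)}{1-t\xi(1-u)},\qquad\phi''(u)=\frac{4t\xi^2}{(1-t\xi(1-u))^3},\qquad\xi=\xi_\sigma .
\]
As $\phi(1)=0$, summation by parts gives $K_t^\sigma(x,y)=\sum_{j=1}^nc_jF_j(x-y)$, with
\[
c_j=j\Big(\phi\Big(\frac{j-1}n\Big)-2\phi\Big(\frac jn\Big)+\phi\Big(\frac{j+1}n\Big)\Big)\quad(j<n),\qquad c_n=n\phi\Big(1-\frac1n\Big).
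\]

\emph{The case $\sigma=+$.} Here $\phi$ and its derivatives are bounded, so $|c_j|\lesssim j/n^2$ for $j<n$ and $|c_n|\lesssim1$. Since $g_R\le Rg_1$, we get $|K^+|\lesssim g_1$. Part (2) follows from $g_1*W_r\lesssim W_r\lesssim W_t$.

\emph{The case $\sigma=-$, part (1).} Write $\ell=\ell_t$. By \eqref{eq:time} the row sums are $\phi(0)=\ell\im\mu$, and $0\le\phi''(u)\lesssim(1/\ell+u)^{-3}$. So all $c_j\ge0$, and
\begin{equation}\label{eq:cj}
c_j\lesssim\varpi_j\min(R_j,\ell^2/R_j)\qquad(2\le j\le n),
\end{equation}
where $\varpi_j=1/j$ for $j<n$ and $\varpi_n=1$. Note that $\sum_j\varpi_j\lesssim L$. It follows that $c_jF_j\lesssim\varpi_jW_t/h_t$ for $j\ge2$, and that $\sum_{j\ge2}c_j\lesssim n$. As $\sum_jc_j=\phi(0)$, this gives the formula for $K_t^-(x,x)$. Finally, $c_1\le\phi(0)$, and $c_1\lesssim\ell^3/n^2$ when $\ell<n$. Hence $c_1F_1\lesssim W_t$, which proves (1).

\emph{The case $\sigma=-$, part (2).} Put $K=K^-_t$ and $u=(t-r)/2\lesssim1/\ell_r$. Then
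\[
UZU=Z+u(KZ+ZK)+u^2KZK .
\]
The terms other than the last are $\prec W_t$ by \eqref{eq:W}. Since $Z$ has zero row sums,
\[
\|(ZK)(x,y)\|\le\sum_{j\ge2}c_j\Delta_j(x-y),\qquad\Delta_j(x)=\sum_wW_r(w)\,|F_j(x+w)-F_j(x)| .
\]
Fix $j$, write $R=R_j$, and let $k(w)=W_r(w)\min(1,d(w)/R)$. By \eqref{eq:fejer}, $\Delta_j\lesssim\|k\|_1g_R+k*g_R$. We have $\|k\|_1\lesssim L\ell_r^2/R$, and $k(w)\le\ell_r^2/d(w)^2$ for $w\ne0$.

We claim that $k*g_R\lesssim L\ell_r^2R^{-1}g_R$. If $d(x)\le R$, use $g_R\le1/R$. If $d(x)>R$, use the bound on $\|k\|_1$ for the terms with $d(w)\le d(x)/2$, and the pointwise bound on $k$ for the others. With \eqref{eq:cj} we obtain
\[
c_j\Delta_j\lesssim L\varpi_j\,\ell_r^2\min(1,\ell_t^2/R^2)\,g_R .
\]
If $R\le\ell_t$, then $W_t*g_R\lesssim W_t$. If $R>\ell_t$, then
\[
\frac{\ell_t^2}{R^2}\,W_t*g_R\lesssim\frac{\ell_t^3}{R^2}\,g_R\le W_t .
\]
Summing over $j$ and using $K\lesssim LW_t$ gives $\|(KZK)(x,y)\|\lesssim L^3\ell_r^2W_t(x-y)$, as required.
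\end{proof}

\section{The Variance of the Diagonal}\label{app:diag}

\begin{lem}\label{lem:diag}
Let $\beta=1$. Let $\mathbb P$ be the law of Definition \ref{def:ens}, and let $\mathbb P'$ be the law in which the diagonal of $B_0$ has variance $1$. For large $m$, every event $\mathcal B$ determined by the eigenvalues satisfies $\mathbb P'(\mathcal B)\lesssim\mathbb P(\mathcal B)^{1/2}$.
\end{lem}

\begin{proof}
Conjugating all blocks by one orthogonal matrix preserves the eigenvalues and the law of $B_1,\dots,B_{n-1}$. So under $\mathbb P'$ we may replace $B_0$ by $OB_0O^T$, with $O$ Haar distributed. By Cauchy--Schwarz, it suffices to bound the second moment of the density of this matrix with respect to the GOE.

In coordinates where the GOE is a standard Gaussian vector, $OB_0O^T$ given $O$ has covariance $I-\frac12\Pi_O$. Here $\Pi_O$ is the projection on the conjugates by $O$ of the diagonal matrices. A Gaussian integral and the invariance of Haar measure show that the second moment is
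\[
\E\det\big(I-\tfrac14\Pi_I\Pi_O\big)^{-1/2}\le\E\exp\big(\tfrac16\Tr\Pi_I\Pi_O\big)=\E\exp\Big(\frac16\sum_{j,k}O_{jk}^4\Big).
\]
We used $-\frac12\log(1-t/4)\le t/6$ on $[0,1]$.

Let $u$ be uniform on the unit sphere of $\R^m$. The inequality of Carlen, Lieb and Loss \cite{CLL} states that $\E\prod_jf_j(u_j)\le\prod_j(\E f_j(u_j)^2)^{1/2}$ for nonnegative $f_j$. Apply H\"older's inequality to the $m$ columns of $O$, and then this inequality. The second moment is at most
\[
\E\exp\Big(\frac m6\sum_ju_j^4\Big)\le\big(\E e^{mu_1^4/3}\big)^{m/2}.
\]
The variable $t=u_1^2$ has density $\lesssim\sqrt m\,t^{-1/2}e^{-mt/2}$ on $[0,1]$, and $e^{mt^2/3}\le1+mt^2e^{mt/3}$ there. Hence $\E e^{mu_1^4/3}=1+O(1/m)$, and the second moment is bounded.
\end{proof}

\end{document}
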